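\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bone}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Exact decay of multilinear oscillatory integrals]{Exact decay rates for multilinear oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of decay, including the power of the logarithm, in the multilinear oscillatory integral inequality of Gilula, Gressman, and Xiao. This power depends on the Lebesgue exponents and need not be an integer. The same formula holds under weaker nondegeneracy conditions and for exponents below $2$. It holds for every real analytic phase if and only if $\sum_{j=1}^d p_j^{-1}\ge d-1$. We also remove the logarithm from the uniform inequality of Phong, Stein, and Sturm for all mixed derivatives of order at least three.
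\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\phi$ be a real-valued analytic function near the origin of $\R^d$, and let $\chi$ be a smooth cutoff supported in a sufficiently small neighborhood of the origin. For $\lambda\ge2$ put
\[
\Lambda(\bff)=\int_{\R^d}e^{i\lambda\phi(x)}\chi(x)\prod_{j=1}^d f_j(x_j)\,dx .
\]
Given $p\in[1,\infty]^d$, write $\|\Lambda\|_p$ for the norm of this form on $\prod_jL^{p_j}(\R)$. Our aim is to determine $\|\Lambda\|_p$ up to a constant factor. Throughout,
\[
z=(1/p_1',\dots,1/p_d'),\qquad 1/p_j'=1-1/p_j .
\]

The role of the Newton polyhedron in such problems goes back to Varchenko \cite{Va}. For $d=2$, Phong and Stein \cite{PS97} found the decay on $L^2\times L^2$, and Xiao \cite{Xi} found it on every $L^q\times L^{q'}$. For general $d$, following Carbery, Christ, and Wright \cite{CCW}, Phong, Stein, and Sturm \cite{PSS} treated polynomial phases on the hyperplane $\sum_j1/p_j=d-1$, with a loss of $\log^{d-1/2}\lambda$; see also \cite{CW}. Gilula, Gressman, and Xiao \cite{GGX} then obtained faster decay for larger exponents.

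To state their theorem, call a multi-index \emph{mixed} if it has at least two nonzero entries. Functions of one variable can be absorbed into the $f_j$, so we assume that $\phi=\sum c_\alpha x^\alpha\not\equiv0$ contains only mixed monomials. Let $\cN$ be its Newton polyhedron, the convex hull of the orthants $\alpha+[0,\infty)^d$ with $c_\alpha\neq0$, and let $\cV$ be its set of vertices. For a compact face $F$ put $\phi_F=\sum_{\alpha\in F}c_\alpha x^\alpha$. For an integer $k\ge2$, we call $\phi$ \emph{$k$-nondegenerate} if, for each compact face $F$, the derivatives $\partial^\beta\phi_F$ with $\beta$ mixed and $|\beta|\le k$ have no common zero in $\R_*^d=(\R\setminus\{0\})^d$.

\begin{theoremA}[\cite{GGX}]
Suppose that $\phi$ is $2$-nondegenerate, $\chi(0)\ne0$, $p\in[2,\infty]^d$, and $\nu>2$. Then $\|\Lambda\|_p\lesssim\lambda^{-1/\nu}\log^M\lambda$ for some $M$ if and only if $\nu z\in\cN$.
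\end{theoremA}

When $\nu z$ is in the relative interior of a proper face $F$, the proof in \cite{GGX} gives $M=d-1-\dim F$, which is sharp if every $p_j=\infty$. This leaves open the true power of the logarithm, the case of exponents below $2$, and the case of degenerate phases.

Suppose that $\nu z\in\cN$, and let $F$ be the smallest face containing $\nu z$. It may be unbounded or equal to $\cN$. For $S\subset\{1,\dots,d\}$ let $\rk(S)$ be the dimension of the linear span of the projection of $F$ to $\R^S$, with $\rk(\emptyset)=0$. Define
\begin{equation}\label{defm}
m=\max_{S\subset\{1,\dots,d\}}\Big(\sum_{j\in S}\frac1{p_j'}-\rk(S)\Big)\ge0 .
\end{equation}
Let $\nu_0$ be the least $\nu$ with $\nu z\in\cN$. We say that a statement holds for \emph{generic polynomials} if, for every finite set $\cA$ of mixed multi-indices, it holds for $\sum_{\alpha\in\cA}c_\alpha x^\alpha$ whenever $c$ avoids a proper algebraic subset of $\R^{\cA}$ depending only on $\cA$.

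\begin{theorem}\label{main}
Let $p\in[1,\infty]^d$ and $\nu z\in\cN$, and define $m$ by \eqref{defm}. Then
\begin{equation}\label{upper}
\|\Lambda\|_p\lesssim\lambda^{-1/\nu}\log^m\lambda
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\phi$ is $k$-nondegenerate, $\nu>k$, and $\nu z_j\ge k/2$ for all $j$ (the last condition is automatic when $p_j\ge2$);
\item[(b)] $\phi$ is arbitrary and $\sum_j1/p_j\ge d-1$, in which case $m=0$;
\item[(c)] $\phi$ is a generic polynomial, $p$ is arbitrary, and $\nu>d+1$.
\end{enumerate}
If $\nu=\nu_0$ and $\chi(0)\neq0$, then the reverse of \eqref{upper} holds for every $\phi$ and $p$.
\end{theorem}

Every phase is $k$-nondegenerate with $k=\max_{\alpha\in\cV}|\alpha|$, and by Sard's theorem generic polynomials are $3$-nondegenerate. In the setting of Theorem A we obtain the following.

\begin{corollary}\label{cor}
Suppose that $\phi$ is $2$-nondegenerate, $\chi(0)\ne0$, and $p\in[2,\infty]^d$. If $\nu_0>2$, then, with $m$ computed at $\nu=\nu_0$,
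\[
\|\Lambda\|_p\approx\lambda^{-1/\nu_0}\log^m\lambda .
\]
Moreover, Theorem A remains true for $\nu=2$.
\end{corollary}

At $\nu=\nu_0$ one has $|S|-\rk(S)\le d-1-\dim F$. Hence $m$ is strictly smaller than the exponent of \cite{GGX} whenever the latter is positive and all $p_j$ are finite. For instance, the phase $(x_1x_2x_3)^2$ has norm $\approx\lambda^{-1/4}\log^{1/2}\lambda$ on $L^2\times L^2\times L^2$, where \cite{GGX} gives $\lambda^{-1/4}\log^2\lambda$.

One would like \eqref{upper} to hold with no hypothesis at all. This is false, and each of the three cases has a real boundary.

\begin{proposition}\label{sharp}
Assume $\chi(0)\neq0$.
\begin{enumerate}
\item[(i)] For every $k\ge2$ and $\nu\in[k/2,k]$ there are a $k$-nondegenerate phase on $\R^2$ and $p\in[2,\infty]^2$ with $\nu_0=\nu$ for which \eqref{upper} fails.
\item[(ii)] For every $p$ with $\sum_j1/p_j<d-1$ there is a polynomial phase for which \eqref{upper} fails at $\nu=\nu_0$ by a power of $\lambda$.
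\item[(iii)] For every $d\ge3$ and $\nu\in[d-1,d)$ there are $p$ and $\cA$ such that every polynomial with support $\cA$ is $2$-nondegenerate, has $\nu_0=\nu$, and violates \eqref{upper} by a power of $\lambda$.
\end{enumerate}
\end{proposition}

Thus the condition $\nu>k$ in (a) and the range of $p$ in (b) are best possible. By (iii), Theorem A does not extend to all of $[1,\infty]^d$, and the threshold $d+1$ in (c) cannot be lowered below $d$. We do not close that last gap. Nor do we find the true decay in the cases where the Newton polyhedron gives the wrong answer; for decay faster than $\lambda^{-1/2}$, see Christ \cite{Ch}.

For $d=2$, case (b) is due to Xiao \cite{Xi}. Our proof of (b) also yields a uniform statement.

\begin{theorem}\label{uniform}
Let $\alpha$ be mixed, $|\alpha|\ge3$, and $z=\alpha/|\alpha|$. Let $Q$ be a real polynomial and $D\subset[0,1]^d$ a semialgebraic set on which $|\partial^\alpha Q|\ge1$. Then for $\lambda>0$,
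\[
\Big|\int_De^{i\lambda Q(x)}\prod_{j=1}^df_j(x_j)\,dx\Big|\le C\lambda^{-1/|\alpha|}\prod_{j=1}^d\|f_j\|_{p_j},
\]
where $C$ depends only on $d$, $\deg Q$, and the number and degrees of the polynomials defining $D$.
\end{theorem}

This is the inequality of \cite{PSS} without its logarithm; the case $|\alpha|=2$ is not covered. Shi \cite{Sh} had removed the logarithm for weighted homogeneous polynomials in two variables with a smooth cutoff.

The hypothesis in (a) is a multilinear counterpart of Greenblatt's condition for scalar integrals \cite{Gr}. As in \cite{PSS,GGX}, all cancellation comes from the operator van der Corput lemma of Phong and Stein. The main difference from \cite{GGX} is that we decompose the functions by size as well as by position, and keep the $\ell^{p_j}$ summability of the pieces. The sum over scales then becomes a truncated discrete Brascamp--Lieb form, and \eqref{defm} is its growth exponent. Such exponents were computed in general by Maldague \cite{Ma}; the case needed here is proved directly below.

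\section{Notation and preliminaries}\label{prelim}

For a vector of exponents $a\in[0,\infty)^d$ we write $|a|=\sum_ja_j$ and $|x^a|=\prod_j|x_j|^{a_j}$, with $0^0=1$. Inequalities and quotients of vectors are componentwise, $e_j$ is the $j$th basis vector, and $\bone=(1,\dots,1)$. The letter $U$ denotes a sufficiently small closed cube centered at the origin, and $U'=\frac12U$. For $\Omega\subset U'$ put
\[
\Lambda_\Omega(\bff)=\int_\Omega e^{i\lambda\phi(x)}\prod_jf_j(x_j)\,dx .
\]
Expanding $\chi$ in a Fourier series on $U'$ shows that $\|\Lambda\|_p\lesssim\|\Lambda_{U'}\|_p$.

Nondegeneracy will be used only through the following property. We say that $\phi$ has \emph{type $k$ at $a$} if there are $c>0$ and a finite set $\cB$ of mixed multi-indices such that, for every $x\in\R_*^d$ near the origin, some probability vector $(\theta_\beta)_{\beta\in\cB}$ with mean $\bar\beta=\sum\theta_\beta\beta$ satisfies
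\begin{equation}\label{type}
\bar\beta\le a,\qquad|\bar\beta|\le k,\qquad\prod_{\beta\in\cB}|x^\beta\partial^\beta\phi(x)|^{\theta_\beta}\ge c|x^a| .
\end{equation}
For fixed $k$, the set of such $a$ is convex and is preserved by increasing the coordinates. Every phase has type $|\alpha|$ at each $\alpha\in\cV$, since $\partial^\alpha\phi(0)\ne0$.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(i)] A $k$-nondegenerate phase has type $k$ at every $a\in\cN$ with $a\ge\frac k2\bone$.
\item[(ii)] A generic polynomial has type $d+1$ at every $a\in\cN$.
\end{enumerate}
\end{lemma}

A \emph{tame family} is the family of fibers of a globally subanalytic set. Ours consist of subsets of $U$ defined by a bounded number of inequalities that are polynomial, of bounded degree, in $x$, in some real parameters, and in finitely many functions analytic near $U$. Slices of such sets again form a tame family. We use two consequences of cell decomposition \cite{vdD,DM}, with bounds depending only on the family.
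\begin{enumerate}
\item[(T1)] A tame subset of a line has boundedly many components.
\item[(T2)] A bounded tame subset of the plane is a disjoint union of boundedly many monotone arcs (points and segments are allowed) and cells
\[
\{(x,y):y\in Y,\ \xi_-(y)<x<\xi_+(y)\},
\]
where $Y$ is an open interval and $\xi_\pm$ are continuous and monotone. In particular, its boundary lies in boundedly many monotone arcs.
\end{enumerate}
Implicit constants may depend on $\phi,\chi,p,\nu,U$ and on the tame family.

Analytic functions behave like polynomials on short segments, uniformly in the other variables.

\begin{lemma}\label{markov}
Let $u$ be analytic near $0$, let $l\ge1$, and let $U$ be small enough. For all segments $J'\subset J\subset U$ parallel to $e_i$ and all $s>0$:
\begin{enumerate}
\item[(i)] $\sup_J|\partial_i^lu|\lesssim|J|^{-l}\sup_J|u|$;
\item[(ii)] $\sup_J|u|\lesssim|J|^{-1}\int_J|u|$ and $\sup_J|u|\lesssim(|J|/|J'|)^C\sup_{J'}|u|$;
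\item[(iii)] the set $\{x\in J:s|\partial_iu(x)|>|u(x)|\}$ has length $O(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring of convergent power series is Noetherian. So for every large $N$ there are analytic germs $g_n$ with
\begin{equation}\label{ode}
\partial_i^{N+1}u=\sum_{n=0}^Ng_n\,\partial_i^nu .
\end{equation}
Take $N\ge l$ and put $M=\max_{n\le N}|J|^n\sup_J|\partial_i^nu|$. By Taylor's formula, the equivalence of norms on polynomials of degree at most $N$, and \eqref{ode},
\[
M\lesssim\sup_J|u|+|J|^{N+1}\sup_J|\partial_i^{N+1}u|\lesssim\sup_J|u|+|J|M .
\]
This gives (i) when $U$ is small.

By (i) with $l=1$, we have $|u|\ge\frac12\sup_J|u|$ within distance $c|J|$ of a maximum point. This proves the first part of (ii). It also proves the second part when $|J'|\ge(1-c)|J|$, and the general case follows by iteration.

Remove the finitely many zeros of $u$ from the set in (iii). By (T1), boundedly many intervals remain. On a compact subinterval $J''$ of one of them, apply (i) at the point where $|u|$ is largest to get $|J''|\lesssim s$.
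\end{proof}

We also record the result of integrating by parts twice. Suppose that $\psi\in C^2$ is supported in an interval of length $O(\delta)$, with $|\psi^{(l)}|\lesssim\delta^{-l}$ for $l\le2$. Suppose that on its support $|\Theta'|\gtrsim M$ and $|\Theta^{(l+1)}|\lesssim\delta^{-l}|\Theta'|$ for $l=1,2$. Then
\begin{equation}\label{ibp}
\Big|\int e^{i\lambda\Theta}\psi\Big|\lesssim\delta(1+\lambda M\delta)^{-2}.
\end{equation}

Section \ref{keyproof} proves Lemma \ref{key}. Sections \ref{single} and \ref{summing} show that \eqref{upper} holds whenever $\phi$ has type $k<\nu$ at $\nu z$. Section \ref{endsec} contains the endpoint estimate behind case (b) and Theorem \ref{uniform}. Section \ref{final} assembles the results and proves the lower bounds.

\section{Proof of Lemma \ref{key}}\label{keyproof}

\subsection{Nondegenerate phases}
Call a set $\cB$ of mixed multi-indices of length at most $k$ \emph{balanced} if its convex hull contains a point $\le\frac k2\bone$. For $a\in\cN$ and small $x$ we have $|x^a|\le\max_{\alpha\in\cV}|x^\alpha|$. It therefore suffices to show that
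\begin{equation}\label{balanced}
\max_{\cB\text{ balanced}}\ \min_{\beta\in\cB}|x^\beta\partial^\beta\phi(x)|\gtrsim\max_{\alpha\in\cV}|x^\alpha|
\end{equation}
for $x\in\R_*^d$ near $0$. For $k=2$ this is the key lemma of \cite{GGX}.

Suppose that \eqref{balanced} fails. Apply the curve selection lemma at $(0,0)$ to the semianalytic set of pairs $(x,\eta)$ with $x\in\R_*^d$ for which the left side is less than $\eta$ times the right side. We get an analytic curve
\[
x_j(s)=\xi_js^{w_j}(1+o(1)),\qquad\xi_j\ne0,\quad w_j>0,
\]
along which the ratio of the two sides tends to $0$ as $s\to0^+$. Let $F$ be the compact face where $\la w,\cdot\ra$ attains its minimum $\kappa$ over $\cN$. Along the curve the right side is $\approx s^\kappa$, and
\[
x^\beta\partial^\beta\phi(x)=s^\kappa\big(\xi^\beta\partial^\beta\phi_F(\xi)+o(1)\big).
\]
We reach a contradiction by finding a balanced set of indices $\beta$ with $\partial^\beta\phi_F(\xi)\neq0$.

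By hypothesis, some $g=\partial_i\partial_j\phi_F$ with $i\ne j$ has order of vanishing $h\le k-2$ at $\xi$. Let $H(y)$ be the part of $g(\xi+y)$ of degree $h$. Euler's identity says that $\sum_lw_lx_l\partial_lg$ is a constant multiple of $g$. Its terms of degree $h-1$ at $\xi$ give $\sum_lw_l\xi_l\partial_lH=0$. So $H$ is constant in a direction transverse to every coordinate hyperplane. Consequently, for each $l$, some monomial of $H$ does not involve $y_l$.

We claim that the convex hull of the exponents of $H$ contains a point $\le\frac h2\bone$. Otherwise, by separation, there is a nonzero $v\ge0$ with $\la v,\gamma\ra>h|v|/2$ for every exponent $\gamma$ of $H$. Let $v_l$ be a largest entry of $v$, so that all other entries are at most $|v|/2$. An exponent with $\gamma_l=0$ violates the inequality, and the claim follows. The indices $e_i+e_j+\gamma$ now form the required balanced set.

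\subsection{Generic polynomials}
Write $\phi_c=\sum_{\gamma\in\cA}c_\gamma x^\gamma$. Then
\[
x^\beta\partial^\beta\phi_c=\sum_{\gamma\in\cA}q_\beta(\gamma)c_\gamma x^\gamma,\qquad q_\beta(\gamma)=\prod_j\gamma_j(\gamma_j-1)\cdots(\gamma_j-\beta_j+1).
\]
There are finitely many sets $\cB$ of $d$ multi-indices for which the $q_\beta$, $\beta\in\cB$, are linearly independent on $\cA$. For each of them, the semialgebraic set
\[
Y_{\cB}=\{(c,x)\in\R^{\cA}\times\R_*^d:\partial^\beta\phi_c(x)=0\text{ for all }\beta\in\cB\}
\]
has dimension $\#\cA$, because its fiber over each $x$ has codimension $d$. Thus $\overline{Y_{\cB}}\setminus Y_{\cB}$ has dimension less than $\#\cA$ \cite[Chapter 4]{vdD}. So, for $c$ outside a proper algebraic set, all $c_\gamma$ are nonzero and $(c,0)$ lies in no $\overline{Y_{\cB}}$.

Fix such a $c$ and a vertex $\alpha$. By convexity it suffices to prove that, near $0$,
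\[
\max\{|x^\beta\partial^\beta\phi_c(x)|:\beta\text{ mixed},\ \beta\le\alpha,\ |\beta|\le d+1\}\gtrsim|x^\alpha| .
\]
Suppose instead that the left side is $o(|x^\alpha|)$ along a sequence $x\to0$ in $\R_*^d$. After passing to a subsequence, there is $\cA'\subset\cA$ such that $|x^\gamma|\gtrsim|x^\alpha|$ for $\gamma\in\cA'$ and $x^\gamma=o(|x^\alpha|)$ for $\gamma\in\cA\setminus\cA'$. Note that $\alpha\in\cA'$.

Choose $\beta^0=e_i+e_j\le\alpha$ with $i\neq j$. For $\beta\ge\beta^0$, let $V_\beta$ be the span of the restrictions to $\cA'$ of the $q_{\beta'}$ with $\beta^0\le\beta'\le\beta$. Then $\dim V_{\beta^0}=1$. The identity $\gamma_lq_{\beta'}=q_{\beta'+e_l}+\beta_l'q_{\beta'}$ gives
\begin{equation}\label{grow}
V_{\beta+e_l}=V_\beta+\gamma_lV_\beta .
\end{equation}
Starting from $\beta^0$, add basis vectors one at a time, keeping $\beta\le\alpha$ and increasing $\dim V_\beta$ at each step. Stop when $\dim V_\beta\ge d$ or when no step is possible. There are at most $d-1$ steps, so $|\beta|\le d+1$.

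If no step is possible, then $\gamma_lV_\beta\subset V_\beta$ whenever $\beta_l<\alpha_l$, and \eqref{grow} gives $V_\alpha=V_\beta$. Hence, up to an error $o(|x^\alpha|)$, the function $x^\alpha\partial^\alpha\phi_c$ is a fixed linear combination of the $x^{\beta'}\partial^{\beta'}\phi_c$ with $\beta^0\le\beta'\le\beta$. It is therefore $o(|x^\alpha|)$, contradicting $c_\alpha\ne0$.

If $\dim V_\beta\ge d$, choose a set $\cB$ of $d$ indices between $\beta^0$ and $\beta$, and a set $\Gamma\subset\cA'$ of $d$ exponents, so that the matrix $(q_{\beta'}(\gamma))$ is invertible. Solve
\[
\sum_{\gamma\in\Gamma}q_{\beta'}(\gamma)h_\gamma x^\gamma=-x^{\beta'}\partial^{\beta'}\phi_c(x),\qquad\beta'\in\cB,
\]
and put $h_\gamma=0$ off $\Gamma$. Then $h_\gamma x^\gamma=o(|x^\alpha|)$, so $h\to0$. The points $(c+h,x)\in Y_{\cB}$ tend to $(c,0)$, again a contradiction. \qed

\section{Single atom estimates}\label{single}

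The next two lemmas hold for any analytic $\phi$ and all $\lambda,\mu>0$. The first is a form of the operator van der Corput lemma \cite{PS94}.

\begin{lemma}\label{rect}
Freeze all variables but two, called $x$ and $y$. If $\mu\le|\partial_x\partial_y\phi|\le2\mu$ on a rectangle $I\times J$ in this slice of $U'$, then
\[
\Big|\int_{I\times J}e^{i\lambda\phi}f(x)g(y)\,dx\,dy\Big|\lesssim(\lambda\mu)^{-1/2}\|f\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Put $P=\partial_x\partial_y\phi$, and let $I^*$ be the concentric dilate of $I$ by $1+\eta$. Lemma \ref{markov} gives $|\partial_x^lP|\lesssim\mu|I|^{-l}$ on $I^*\times J$ for $l\le2$. So $|P|\ge\mu/2$ there if $\eta$ is a small constant. Take a bump function $\psi\ge1_I$ adapted to $I^*$, and let $\Theta(x)=\phi(x,y)-\phi(x,y')$. By \eqref{ibp},
\[
\Big|\int e^{i\lambda\Theta}\psi\Big|\lesssim|I|\big(1+\lambda\mu|I||y-y'|\big)^{-2}\qquad(y,y'\in J).
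\]
Schur's test now gives $\int\psi(x)\,|\int_Je^{i\lambda\phi}g\,dy|^2dx\lesssim(\lambda\mu)^{-1}\|g\|_2^2$.
\end{proof}

For $t\in(0,\infty)^d$, say that $\bff$ has \emph{size $t$} if $|f_j|\le1_{E_j}$ for bounded sets $E_j$ with $|E_j|\le6t_j$. Call it a \emph{$t$-atom} if in addition $E_j\subset\{|x_j|\ge t_j\}$. In either case $|\Lambda_\Omega(\bff)|\lesssim t^{\bone}$ trivially.

\begin{lemma}\label{restricted}
Let $\beta$ be mixed, let $\Omega\subset U'$ belong to a tame family, and suppose that $|\partial^\beta\phi|\ge\mu$ on $\Omega$. If $\bff$ has size $t$, then
\[
|\Lambda_\Omega(\bff)|\lesssim t^{\bone}A^{-1/|\beta|}\log(2+A),\qquad A=\lambda\mu t^\beta .
\]
\end{lemma}

\begin{proof}
Replacing $t$ by $6t$ and enlarging the sets, we may assume that $|E_j|=t_j$. We may also assume that $A\ge1$ and $\beta\ge e_1+e_2$.

First let $\beta=e_1+e_2$. The asserted bound is summable over the values $2^l\mu$, $l\ge0$, so we may assume that $|\partial_1\partial_2\phi|\le2\mu$ on $\Omega$. Freezing the other variables reduces us to the plane.

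We bisect by mass, as in Christ and Kiselev \cite{CK}. Partition a half-open interval containing $E_j$ into $2^n$ half-open intervals, each meeting $E_j$ in measure $2^{-n}t_j$, so that the partitions are nested in $n$. Their products are the rectangles of generation $n$. Call a rectangle \emph{crossed} if it meets both $\Omega$ and its complement. A monotone arc meets at most $2^{n+1}$ rectangles of generation $n$, so by (T2) only $O(2^n)$ of them are crossed.

A maximal rectangle contained in $\Omega$ either has generation $0$ or has a crossed parent. So there are $O(2^n)$ such rectangles in generation $n$. By Lemma \ref{rect}, together they contribute
\[
O\big(2^n(\lambda\mu)^{-1/2}2^{-n}(t_1t_2)^{1/2}\big)=O(t_1t_2A^{-1/2}).
\]
Use this for $n\le n_0$, where $2^{n_0}\approx A^{1/2}$. The rest of $\Omega\cap(E_1\times E_2)$ lies in crossed rectangles of generation $n_0$ and has measure $O(2^{-n_0}t_1t_2)$. This proves the case $|\beta|=2$.

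In general put $K=A^{1/|\beta|}$ and $u_0=\lambda t_1t_2\partial_1\partial_2\phi$. By the first case, the part of $\Omega$ where $|u_0|\ge K^2$ contributes $O(t^{\bone}K^{-1}\log(2+K))$. Choose indices $j_l$ so that the functions $u_{l+1}=t_{j_l}\partial_{j_l}u_l$ end with $u_{|\beta|-2}=\lambda t^\beta\partial^\beta\phi$. This last function has modulus at least $K^{|\beta|}$ on $\Omega$. At each remaining point of $\Omega$ we therefore have $|u_{l+1}|>K|u_l|$ for some $l$. By Lemma \ref{markov}(iii), the set defined by this inequality has sections of length $O(t_{j_l}/K)$ in the direction $e_{j_l}$. It meets $\prod_jE_j$ in measure $O(t^{\bone}/K)$.
\end{proof}

\begin{lemma}\label{atom}
If $\phi$ has type $k$ at $a$ and $\bff$ is a $t$-atom, then
\[
|\Lambda_{U'}(\bff)|\lesssim t^{\bone}(\lambda t^a)^{-1/k}\log(2+\lambda t^a).
\]
\end{lemma}

\begin{proof}
Put $K=(c\lambda t^a)^{1/k}$, with $c$ as in \eqref{type}. We may assume that $K\ge1$. If $|x_j|\ge t_j$ for all $j$, then \eqref{type} gives
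\[
\prod_{\beta\in\cB}|\lambda t^\beta\partial^\beta\phi(x)|^{\theta_\beta}\ge c\lambda t^{\bar\beta}|x^{a-\bar\beta}|\ge K^k\ge K^{|\bar\beta|}.
\]
Hence $|\lambda t^\beta\partial^\beta\phi(x)|\ge K^{|\beta|}$ for some $\beta\in\cB$. Order $\cB$, partition the domain according to the first such $\beta$, and apply Lemma \ref{restricted} to each piece.
\end{proof}

\section{Summing over all atoms}\label{summing}

\begin{lemma}\label{decomp}
Let $1\le q\le\infty$, and let $f\in L^q$ vanish outside $(-1,1)$. Then $f=\sum_{n\ge1}2^{n/q}b(n)g_n$ almost everywhere, where $b\ge0$ and $\|b\|_{\ell^q}\lesssim\|f\|_q$, and $|g_n|\le1_{E_n}$ for disjoint sets $E_n\subset\{2^{-n}\le|x|<1\}$ with $|E_n|\le6\cdot2^{-n}$.
\end{lemma}

\begin{proof}
Let $f^*$ be the decreasing rearrangement of $|f|$. The sets
\[
G_n=\{|f|>f^*(2^{-n})\}\cup\{|x|<2^{-n}\}
\]
decrease from $G_0=(-1,1)$, and $|G_n|\le3\cdot2^{-n}$. Take $E_n=G_{n-1}\setminus G_n$ and $b(n)=2^{-n/q}f^*(2^{-n})$.
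\end{proof}

The exponent $m$ enters through the next lemma. Let $a=\nu z\in\cN$ and $L\ge1$, and for $n\in\mathbb N^d$ put
\[
X(n)=L-\la a,n\ra,\qquad Y(n)=\max_{\alpha\in\cV}(L-\la\alpha,n\ra)_+ .
\]

\begin{lemma}\label{BL}
For every $c>0$ and all nonnegative sequences $b_j$,
\[
\sum_{n\in\mathbb N^d}2^{-c(|X(n)|+Y(n))}\prod_jb_j(n_j)\lesssim_cL^m\prod_j\|b_j\|_{\ell^{p_j}} .
\]
\end{lemma}

\begin{proof}
For an integer $K\ge1$ let $Z_K=\{n:|X|+Y\le K\}$. On $Z_K$ we have $\la\alpha,n\ra\ge L-K$ for all $\alpha\in\cN$, and $\la a,n\ra\le L+K$. Since $a$ is in the relative interior of $F$, it follows that $\la\alpha,n\ra=L+O_\alpha(K)$ for each $\alpha\in F$.

Call $I\subset\{1,\dots,d\}$ \emph{independent} if $\rk(I)=|I|$. In that case $F$ contains $|I|$ points whose projections form a basis of $\R^I$. So once the $n_j$ with $j\notin I$ are fixed, only $O(K^d)$ points of $Z_K$ remain. Thus
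\begin{equation}\label{BLq}
\sum_{n\in Z_K}\prod_jb_j(n_j)\lesssim K^d\prod_j\|b_j\|_{\ell^{q_j}}
\end{equation}
whenever $y=(1/q_1',\dots,1/q_d')$ is the indicator vector of an independent set. By H\"older's inequality, \eqref{BLq} holds for all $y$ in the convex hull $\mathcal P$ of these vectors.

The function $\rk$ is the rank function of a matroid, that of the coordinate functionals on the span of $F$. A theorem of Edmonds \cite{Ed} states that, for any matroid and any $z\ge0$,
\[
\max\{|y|:y\in\mathcal P,\ y\le z\}=\min_S\Big(\rk(S)+\sum_{j\notin S}z_j\Big).
\]
Here the right side equals $|z|-m$. Take a maximizing $y$. If $y_j<z_j$, then $a_j>0$, so $n_j\lesssim L+K$ on $Z_K$. On this range $\|b_j\|_{\ell^{q_j}}\lesssim(L+K)^{z_j-y_j}\|b_j\|_{\ell^{p_j}}$. The sum over $Z_K$ is therefore $O(K^d(L+K)^m\prod_j\|b_j\|_{\ell^{p_j}})$. Multiply by $2^{-c(K-1)}$ and sum over $K$.
\end{proof}

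\begin{proposition}\label{typebound}
Suppose that $\phi$ has type $k$ at $a=\nu z\in\cN$. If $k<\nu$, then \eqref{upper} holds. If $k=\nu$, it holds with $d+1$ in place of $m$.
\end{proposition}

\begin{proof}
Let $L=\log_2\lambda$ and $t_j=2^{-n_j}$, so that $\lambda t^a=2^X$ and $t^z=\lambda^{-1/\nu}2^{X/\nu}$. Decompose each $f_j$ by Lemma \ref{decomp}.

Suppose $k<\nu$, and fix $\sigma\in(1/\nu,1/k)$. Apply Lemma \ref{atom} at $a$, and also at each vertex $\alpha$, where $\phi$ has type $|\alpha|$. For some $\sigma'>0$ we obtain
\[
|\Lambda_{U'}(\bff)|\lesssim\lambda^{-1/\nu}\sum_n2^{X/\nu}\min\big(1,2^{-\sigma X},2^{-\sigma'Y}\big)\prod_jb_j(n_j).
\]
The coefficient in the sum is at most $2^{-c'|X|}$ for some $c'>0$, and also at most $2^{|X|/\nu-\sigma'Y}$. A suitable geometric mean of these bounds is at most $2^{-c(|X|+Y)}$, and Lemma \ref{BL} applies.

If $k=\nu$, Lemma \ref{atom} and $X\le L$ give the coefficient $O(\min(2^{X/\nu},L))$ instead. Its sum over the $n_j$ with $z_j>0$ is $O(L^{d+1})$. For the other indices $b_j\in\ell^1$.
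\end{proof}

\section{The endpoint estimate}\label{endsec}

Here again $\phi$ is any analytic function and $\lambda,\mu>0$.

\begin{proposition}\label{endpoint}
Let $\alpha$ be mixed, $|\alpha|\ge3$, and $z=\alpha/|\alpha|$. If $\Omega\subset U'$ belongs to a tame family and $|\partial^\alpha\phi|\ge\mu$ on $\Omega$, then
\[
\|\Lambda_\Omega\|_p\lesssim(\lambda\mu)^{-1/|\alpha|}.
\]
The same bound holds uniformly for the forms obtained by freezing the variables with $\alpha_j=0$.
\end{proposition}

Since $p_j=1$ when $\alpha_j=0$, the second assertion implies the first. All the preceding estimates, including \eqref{ode}, are uniform in frozen variables. We therefore suppress those variables and assume that every $\alpha_j\ge1$. By summing a geometric series we may also assume that $|\partial^\alpha\phi|\le2\mu$ on $\Omega$. Put $\tau=\lambda\mu$. Either every $\alpha-e_j$ is mixed, or, up to order, $\alpha=(q,1)$ with $q\ge2$.

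\subsection{The case in which every $\alpha-e_j$ is mixed}
Put $u_0=\partial^\alpha\phi$ and $u_j=\partial^{\alpha-e_j}\phi$. Since $\partial_ju_j=u_0$, the zeros of the $u_j$ in $\Omega$ form a null set.

\smallskip
\emph{Step 1: a partition into boxes.} We build a slowly varying metric in the sense of \cite[\S1.4]{Ho}. Fix $N\ge1$ so that \eqref{ode} holds for all $u\in\{u_0,\dots,u_d\}$ and all $i$. For these $u$ and for $\gamma\in\{0,\dots,N\}^d$ put
\[
W_{u,\gamma}=\sum_{\gamma'\le\gamma}|\partial^{\gamma'}u| .
\]
Let $\gamma[i]=\gamma+e_i$ if $\gamma_i<N$, and $\gamma[i]=\gamma$ otherwise. Differentiating \eqref{ode} in the other variables shows that, in both cases,
\begin{equation}\label{Wder}
\sum_{\gamma'\le\gamma}|\partial_i\partial^{\gamma'}u|\le CW_{u,\gamma[i]} .
\end{equation}
Where no $u_j$ vanishes, define
\[
r_i=\min_{u,\gamma}W_{u,\gamma}/W_{u,\gamma[i]}\in(0,1].
\]
These functions have three properties.

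First, $r_j\le|u_j|/|u_0|$, as one sees by taking $u=u_j$ and $\gamma=0$.

Second, every line parallel to $e_i$ meets $\{x\in U:r_i<s\}$ in length $O(s)$. Indeed, we may assume $s\le\frac12$. Then $r_i<s$ forces $2s|\partial_iv|>|v|$ for one of the finitely many functions $v=\partial^{\gamma'}u$, and Lemma \ref{markov}(iii) applies.

Third, if $c$ is small, each $W_{u,\gamma}$ stays between $\frac12$ and $\frac32$ times its value at $x$ on the box $\{y:|y_i-x_i|\le cr_i(x)\text{ for all }i\}$. To see this, move from $x$ along a segment in the box. As long as no $W$ has doubled, \eqref{Wder} bounds the change in $W_{u,\gamma}$ by
\[
2Cc\sum_ir_i(x)W_{u,\gamma[i]}(x)\le2Ccd\,W_{u,\gamma}(x),
\]
and the assertion follows by continuity.

To almost every $x\in\Omega$ attach the product of the half-open dyadic intervals that contain $x_i$ and have lengths in $(cr_i(x)/2,cr_i(x)]$. Two such boxes that meet have comparable sides, so each meets boundedly many others. Enumerate them, remove from each its predecessors, and cut what remains into boundedly many dyadic boxes of comparable sides. We obtain disjoint boxes $B=\prod_jI_j\subset U$ covering almost all of $\Omega$. On each of them,
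\[
\ell_j:=|I_j|\approx r_j,\qquad\mu/2\le|u_0|\le3\mu,\qquad|u_j|\approx\mu\rho_j,\qquad\ell_j\lesssim\rho_j,
\]
for certain dyadic numbers $\rho_j=\rho_j(B)$.

\smallskip
\emph{Step 2: one box.} We claim that, for some $c>0$,
\begin{equation}\label{onebox}
\|\Lambda_{\Omega\cap B}\|_p\lesssim\tau^{-1/|\alpha|}G(B),\qquad G(B)=\Big(\min_j\frac{\ell_j}{\rho_j}\Big)^c\min\Big(\tau\rho^\alpha,\frac1{\tau\rho^\alpha}\Big)^c .
\end{equation}
Let $0<\sigma<1/(|\alpha|-1)$ and $\eta=1-\sigma(|\alpha|-1)>0$. If $\bff$ has size $t$, then Lemma \ref{restricted} and the trivial bound give $|\Lambda_{\Omega\cap B}(\bff)|\lesssim t^{\bone}(\tau\rho_jt^{\alpha-e_j})^{-\sigma}$ for each $j$. The geometric mean of these bounds with weights $z_j$ is
\[
t^{\bone-z}(\tau\rho^z)^{-\sigma}t^{\eta z}.
\]
Decompose general functions by Lemma \ref{decomp}, rescaled to the intervals $I_j$, and sum the geometric series over dyadic $t\le\ell$. This gives
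\[
\|\Lambda_{\Omega\cap B}\|_p\lesssim(\tau\rho^z)^{-\sigma}\ell^{\eta z}=\tau^{-1/|\alpha|}(\ell/\rho)^{\eta z}(\tau\rho^\alpha)^{1/|\alpha|-\sigma}.
\]
Taking $\sigma$ slightly above and slightly below $1/|\alpha|$ proves \eqref{onebox}.

\smallskip
\emph{Step 3: the boxes along a line.} We claim that, for every $i$ and every line $\Gamma$ parallel to $e_i$,
\begin{equation}\label{line}
\sum_{B\cap\Gamma\ne\emptyset}G(B)\lesssim1 .
\end{equation}
By (T1), it suffices to consider the boxes meeting one component $J$ of the set $\Gamma\cap U\cap\{\mu/2\le|u_0|\le3\mu\}$. Fix dyadic numbers $\delta\lesssim1$ and $R$. We count those boxes with $\ell_i=\delta\rho_i$ and $\rho^\alpha=R$.

For a given value of $\rho_i$, the segments $B\cap\Gamma$ are disjoint, have length $\ell_i$, and lie in $\{r_i\lesssim\ell_i\}$. By the second property of $r_i$, there are $O(1)$ of them.

Now take two of the boxes being counted, $B$ and $B'$, with $\rho_i\le\rho_i'$. Since $|\partial_iu_i|\approx\mu$ on $J$, both $B\cap\Gamma$ and $B'\cap\Gamma$ lie in a segment of length $O(\rho_i')$. The analytic function $V=u_i^{\alpha_i-1}\prod_{j\ne0,i}u_j^{\alpha_j}$ has modulus $\approx\mu^{|\alpha|-1}R/\rho_i$ on $B$ and $\approx\mu^{|\alpha|-1}R/\rho_i'$ on $B'$. As $B'\cap\Gamma$ has length $\delta\rho_i'$, Lemma \ref{markov}(ii) applied to $V$ gives $\rho_i'/\rho_i\lesssim\delta^{-C}$.

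So the count is $O(1+|\log\delta|)$, and the sum in \eqref{line} is at most a constant times
\[
\sum_{\delta,R}\delta^c(1+|\log\delta|)\min\big(\tau R,(\tau R)^{-1}\big)^c\lesssim1 .
\]

\smallskip
\emph{Step 4: summation.} Normalize $\|f_j\|_{p_j}=1$ and put $M_j(B)=\int_{I_j}|f_j|^{p_j}$. Integrating \eqref{line} against $\prod_{j\ne i}|f_j|^{p_j}$ gives $\sum_BG(B)\prod_{j\ne i}M_j(B)\lesssim1$ for each $i$. Since $1/p_j=\sum_{i\ne j}z_i$ and $|z|=1$, H\"older's inequality yields
\[
\sum_BG(B)\prod_jM_j(B)^{1/p_j}\le\prod_i\Big(\sum_BG(B)\prod_{j\ne i}M_j(B)\Big)^{z_i}\lesssim1 .
\]
Together with \eqref{onebox}, this settles the first case.

\subsection{The case $\alpha=(q,1)$}
Call the variables $x,y$ and put $P=\partial_x\partial_y\phi$. We must show that the operator
\[
Tf(y)=\int e^{i\lambda\phi(x,y)}1_\Omega(x,y)f(x)\,dx
\]
has norm $O(\tau^{-1/(q+1)})$ on $L^{q+1}$. The zeros of $P\,\partial_xP$ in $\Omega$ form a null set. By (T2), we may therefore assume that $\Omega=\{y\in Y,\ \xi_-(y)<x<\xi_+(y)\}$ is a cell on which $P$ and $\partial_xP$ do not vanish. These cells are the curved trapezoids of \cite{PSS}, and the almost orthogonality argument that follows is modeled on \cite{PS98}.

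Put $\delta(x,y)=\min(x-\xi_-(y),\xi_+(y)-x)$. Apply Lemma \ref{markov}(i) on the segment of length $\delta$ that leaves $x$ in the direction in which $|P(\cdot,y)|$ decreases. This gives
\begin{equation}\label{Pbounds}
|\partial_x^lP|\lesssim\delta^{-l}|P|\quad(l\le q),\qquad|P|\gtrsim\mu\delta^{q-1},
\end{equation}
the second inequality being the case $l=q-1$ of the first.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,\frac13]$ and $\zeta=0$ on $[\frac23,\infty)$. Let $\psi\ge0$ be smooth and supported in $[\frac12,2]$, with $\sum_n\psi(2^n\cdot)=1$ on $(0,\infty)$. Define $T_n$ by replacing $1_\Omega$ with
\[
\psi_n(x,y)=1_Y(y)\,\zeta\Big(\frac{x-\xi_-(y)}{\xi_+(y)-\xi_-(y)}\Big)\psi\big(2^n(x-\xi_-(y))\big).
\]
It suffices to bound $\sum_nT_n$, since the rest of $T$ has the same form after reflection in $x$. On the support of $\psi_n$ we have $\delta\approx2^{-n}$ and $|\partial_x^l\psi_n|\lesssim2^{nl}$. Put $\omega_n=\tau2^{-n(q-1)}$.

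Let $n\ge n'$. The kernel of $T_nT_{n'}^*$ is $\int e^{i\lambda\Theta(x)}\psi_n(x,y)\psi_{n'}(x,y')\,dx$, where $\Theta'(x)=\int_{y'}^yP(x,v)\,dv$. For $x$ in the support of the integrand, monotonicity of $\xi_\pm$ shows that the segment from $(x,y')$ to $(x,y)$ lies in $\Omega$, with $\delta\gtrsim2^{-n}$ along it. In particular $P$ has constant sign there. By \eqref{Pbounds}, and by Lemma \ref{markov}(ii) on this segment,
\[
|\Theta^{(l+1)}|\lesssim2^{nl}|\Theta'|\quad(l=1,2),\qquad\lambda|\Theta'|\gtrsim\lambda|y-y'||P(x,y')|\gtrsim\omega_{n'}|y-y'| .
\]
Now \eqref{ibp} and Schur's test give $\|T_nT_{n'}^*\|_{2\to2}\lesssim1/\omega_{n'}$. Thus, for all $n,n'$,
\[
(\omega_n\omega_{n'})^{1/2}\|T_nT_{n'}^*\|_{2\to2}\lesssim2^{-|n-n'|/2}.
\]
It follows that $\|\sum_n\omega_n^{1/2}T_n^*g_n\|_2^2\lesssim\sum_n\|g_n\|_2^2$, and by duality
\begin{equation}\label{square}
\sum_n\omega_n\|T_nf\|_2^2\lesssim\|f\|_2^2 .
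\end{equation}

To pass to $L^{q+1}$, fix $y$. Let $I_n=(\xi_-(y),\xi_-(y)+2^{1-n})$, and put
\[
h_n=|T_nf(y)|,\qquad H_n=\Big(\frac1{|I_n|}\int_{I_n}|f|^2\Big)^{1/2},\qquad\Sigma_n=\sum_{l\ge n}h_l\le\int_{I_n}|f| .
\]
For $n\ge n'$ we have $I_n\subset I_{n'}$. The Cauchy--Schwarz inequality therefore gives both $\Sigma_n\lesssim2^{-n}H_n$ and $\Sigma_n\lesssim2^{-(n-n')/2}2^{-n'}H_{n'}$. Expand the power below, single out the two smallest indices, and use the geometric mean of these bounds. With $v_n=h_n(2^{-n}H_n)^{(q-1)/2}$, we get
\[
\Big(\sum_nh_n\Big)^{q+1}\lesssim\sum_{n\ge n'}h_{n'}h_n\Sigma_n^{q-1}\lesssim\sum_{n\ge n'}2^{-(n-n')/4}v_{n'}v_n\lesssim\sum_nv_n^2 .
\]
Note that $\tau v_n^2=\omega_nh_n^2H_n^{q-1}$. Let $f^\#=(\mathcal M|f|^2)^{1/2}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. If $H_n>s$, then $I_n\subset\{f^\#>s\}$, so $T_nf(y)=T_n(f1_{\{f^\#>s\}})(y)$. Hence, by \eqref{square},
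\begin{align*}
\tau\int\Big(\sum_nh_n\Big)^{q+1}dy
&\lesssim\int_0^\infty s^{q-2}\sum_n\omega_n\big\|T_n(f1_{\{f^\#>s\}})\big\|_2^2\,ds\\
&\lesssim\int|f|^2(f^\#)^{q-1}\lesssim\|f\|_{q+1}^{q+1}.
\end{align*}
The last step uses $q+1>2$. This completes the proof of Proposition \ref{endpoint}. \qed

\section{Proof of the main theorem}\label{final}

\subsection{Upper bounds}
Cases (a) and (c) of Theorem \ref{main} follow from Lemma \ref{key} and Proposition \ref{typebound}.

In case (b) we have $|z|\le1$. If $\sum_{j\in S}z_j>0$, then $\rk(S)\ge1$ because $\nu z\in F$; so $m=0$. For each $\alpha\in\cV$, the form $\Lambda_{U'}$ has norm $O(\lambda^{-1/|\alpha|})$ for the exponents $1/p_j'=\alpha_j/|\alpha|$. This follows from Lemma \ref{rect} if $|\alpha|=2$, and from Proposition \ref{endpoint} otherwise. On $\prod_jL^1$ its norm is at most $1$.

Choose a probability vector $(\theta_\alpha)_{\alpha\in\cV}$ with $\sum\theta_\alpha\alpha\le\nu z$. The numbers $\theta_\alpha|\alpha|/\nu$ have sum at most $|z|\le1$. Interpolate the vertex bounds with these weights, giving the remaining weight to the $L^1$ bound. The result is the bound $O(\lambda^{-1/\nu})$ at the point $\nu^{-1}\sum\theta_\alpha\alpha\le z$. H\"older's inequality on the sides of $U'$ then gives \eqref{upper}.

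For Theorem \ref{uniform}, apply Proposition \ref{endpoint} to the single phase
\[
\phi(x,c)=\sum_{|\gamma|\le\deg Q}c_\gamma x^\gamma,
\]
with the coefficients $c$ as frozen variables. Fix $\epsilon>0$ less than half the side length of $U'$. Write $Q(x/\epsilon)=M\phi(x,c)$, with $M$ so large that $\Omega=\epsilon D\times\{c\}\subset U'$. These sets lie in a tame family, and $|\partial_x^\alpha\phi|\ge\epsilon^{-|\alpha|}/M$ on $\Omega$. The proposition, with $\lambda M$ in place of $\lambda$, gives the theorem.

\subsection{The lower bound}
Let $\nu=\nu_0$ and $a=\nu z$. The normal cone
\[
\mathcal C=\{w:\la w,\alpha-a\ra\ge0\text{ for all }\alpha\in\cN\}
\]
lies in $[0,\infty)^d$ and spans $(F-a)^\perp$. Since $\nu$ is minimal, the nonnegative function $\la\cdot,a\ra$ does not vanish identically on $\mathcal C$. So there is $w^0$ in the relative interior of $\mathcal C$ with $\la w^0,a\ra=1$. Hence, for some $c>0$,
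\begin{equation}\label{dual}
w^0+v\ge0\quad\text{and}\quad\la w^0+v,\alpha\ra\ge1\qquad(\alpha\in\cN,\ v\in F^\perp,\ \|v\|_\infty\le c).
\end{equation}

Let $S$ attain the maximum in \eqref{defm}. The face $F$ is rational, so the lattice $\mathcal L=F^\perp\cap\mathbb Z^S\subset\mathbb Z^d$ has rank $|S|-\rk(S)$. Let $L=\log_2\lambda$ and $n_j=\lceil Lw_j^0\rceil+C_0$, where $C_0$ is a large integer. Put $R_j=cL$ for $j\in S$ and $R_j=0$ otherwise. For $\theta\in(\R/2\pi\mathbb Z)^d$ define
\[
f_j^\theta=\sum_{l\in\mathbb Z,\ |l|\le R_j}e^{i\theta_jl}\,2^{(n_j+l)/p_j}\,1_{(2^{-n_j-l-1},\,2^{-n_j-l}]} .
\]
Then $\prod_j\|f_j^\theta\|_{p_j}\lesssim L^{\sum_{j\in S}1/p_j}$. Average $\Lambda(\bff^\theta)$ over the annihilator of $\mathcal L$, with respect to its Haar probability measure. The result is
\[
\sum_{v\in\mathcal L,\ \|v\|_\infty\le cL}2^{\la\bone-z,\,n+v\ra}\int_{B_v}e^{i\lambda\phi}\chi,\qquad B_v=\prod_j(2^{-n_j-v_j-1},2^{-n_j-v_j}] .
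\]
On $B_v$ we have $x_j\le2^{-C_0}\lambda^{-(w_j^0+v_j/L)}$. By \eqref{dual}, this gives $x_j\le2^{-C_0}$ and $\lambda|\phi|\le\sum|c_\alpha|2^{-C_0|\alpha|}$ there. For large $C_0$, every integrand is therefore close to $\chi(0)$, and there is no cancellation. Since $\la z,v\ra=0$, each term has modulus $\approx2^{-\la z,n\ra}\approx\lambda^{-1/\nu}$. There are $\gtrsim L^{|S|-\rk(S)}$ terms. Hence
\[
\|\Lambda\|_p\gtrsim\lambda^{-1/\nu}L^{|S|-\rk(S)-\sum_{j\in S}1/p_j}=\lambda^{-1/\nu}L^m .
\]

This proves Theorem \ref{main} and the first part of Corollary \ref{cor}. For $\nu=2$, sufficiency in Theorem A follows from Lemma \ref{key}(i) and the second part of Proposition \ref{typebound}. Necessity follows from the lower bound just proved.

\subsection{Proof of Proposition \ref{sharp}}
We begin with a test for bilinear forms. Let $B_l=I_l\times J_l$ be finitely many squares on which $\chi$ is close to $\chi(0)$. Suppose that the $I_l$ are disjoint, the $J_l$ are disjoint, and $\lambda|B_l|\sup_{B_l}|\partial_x\partial_y\phi|\le\frac1{10}$. On $B_l$, the function $\lambda\phi$ is then within $\frac1{10}$ of a sum $g_l(x)+h_l(y)$. Take
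\[
f_1=\sum_l\varepsilon_le^{-ig_l}1_{I_l},\qquad f_2=\sum_l\varepsilon_le^{-ih_l}1_{J_l},
\]
and average over independent signs $\varepsilon_l$. For all $p_1,p_2$ this gives
\begin{equation}\label{test}
\|\Lambda\|_p\gtrsim\sum_l|B_l| .
\end{equation}
In particular, suppose that $\partial_x\partial_y\phi$ vanishes to order $k-2$ along an arc near the origin with finite nonzero slope. Squares of side $c\lambda^{-1/k}$ along the arc give $\|\Lambda\|_p\gtrsim\lambda^{-1/k}$.

(i) For $k/2\le\nu<k$, take $\partial_x\partial_y\phi=(x-y)^{k-2}$ and $z_1=z_2=k/(2\nu)$. This phase is $k$-nondegenerate and has $\nu_0=\nu$, but $\|\Lambda\|_p\gtrsim\lambda^{-1/k}$.

For $\nu=k$, take $\partial_x\partial_y\phi=(x-y)^{k-2}(x^k+y^k)$ and $p_1=p_2=\infty$. The zeros of this polynomial in $\R_*^2$ have order at most $k-2$, so $\phi$ is $k$-nondegenerate. The point $(k,k)$ is interior to the edge from $(2k-1,1)$ to $(1,2k-1)$, so $\nu_0=k$ and $m=0$. For each $n$ with $C_0\le n\le(\log_2\lambda)/(2k)$, place squares of side $c2^n\lambda^{-1/k}$ along the diagonal of $(2^{-n-1},2^{-n}]^2$. Each $n$ contributes area $\approx\lambda^{-1/k}$. So \eqref{test} gives $\|\Lambda\|_p\gtrsim\lambda^{-1/k}\log\lambda$ for large $\lambda$.

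(ii) Here $|z|>1$. Take $\phi=(\sum_jx_j)^n-\sum_jx_j^n$ with $n$ large and even. The convex hull of its exponents is $\{a:0\le a_j\le n-1,\ |a|=n\}$, which contains $nz/|z|$. Thus $\nu_0=n/|z|<n$. Let $f_j(x_j)=e^{i\lambda x_j^n}\psi(x_j)$, where $\psi\ge0$ is a narrow bump function at the origin. Then $\Lambda(\bff)=\int e^{i\lambda s^n}g(s)\,ds$ for some $g\in C_c^\infty$ with $g(0)\ne0$. So $|\Lambda(\bff)|\approx\lambda^{-1/n}$ for large $\lambda$.

(iii) With arbitrary nonzero coefficients, take
\[
\phi=c_0(x_1x_2)^{d-1}+\sum_{l=1}^{d-2}c_l\,x_{l+2}(x_1x_2)^l,\qquad z=\Big(\frac{d-1}\nu,\frac{d-1}\nu,0,\dots,0\Big).
\]
Then $\nu_0=\nu$. If a face polynomial $\phi_F$ involves $x_{l+2}$, then $\partial_1\partial_{l+2}\phi_F$ is a nonzero monomial. If it involves none of these variables, then $\partial_1\partial_2\phi_F$ is one. So $\phi$ is $2$-nondegenerate.

Since $p_3=\dots=p_d=1$, the norm $\|\Lambda\|_p$ dominates that of each bilinear form obtained by freezing $x_3,\dots,x_d$. For small $\eta>0$ we can freeze these variables at values $O(\eta)$ so that
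\[
\partial_1\partial_2\phi=c_0(d-1)^2(x_1x_2-\eta)^{d-2}.
\]
Testing along the hyperbola $x_1x_2=\eta$ gives $\|\Lambda\|_p\gtrsim\lambda^{-1/d}$, whereas $\nu<d$. \qed

\begin{thebibliography}{99}

\bibitem{CCW} A. Carbery, M. Christ, and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{CW} A. Carbery and J. Wright, \emph{What is van der Corput's lemma in higher dimensions?}, Publ. Mat., extra volume (2002), 13--26.

\bibitem{Ch} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

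\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and Their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{GGX} M. Gilula, P. T. Gressman, and L. Xiao, \emph{Higher decay inequalities for multilinear oscillatory integrals}, Math. Res. Lett. \textbf{25} (2018); arXiv:1612.00050.

\bibitem{Gr} M. Greenblatt, \emph{Oscillatory integral decay, sublevel set growth, and the Newton polyhedron}, Math. Ann. \textbf{346} (2010), 857--895.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Ma} D. Maldague, \emph{Regularized Brascamp--Lieb inequalities and an application}, arXiv:1904.06450.

\bibitem{PS94} D. H. Phong and E. M. Stein, \emph{Models of degenerate Fourier integral operators and Radon transforms}, Ann. of Math. \textbf{140} (1994), 703--722.

\bibitem{PS97} D. H. Phong and E. M. Stein, \emph{The Newton polyhedron and oscillatory integral operators}, Acta Math. \textbf{179} (1997), 105--152.

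\bibitem{PS98} D. H. Phong and E. M. Stein, \emph{Damped oscillatory integral operators with analytic phases}, Adv. Math. \textbf{134} (1998), 146--177.

\bibitem{PSS} D. H. Phong, E. M. Stein, and J. Sturm, \emph{Multilinear level set operators, oscillatory integral operators, and Newton polyhedra}, Math. Ann. \textbf{319} (2001), 573--596.

\bibitem{Sh} Z. Shi, \emph{Uniform estimates for oscillatory integral operators with polynomial phases}, arXiv:1809.01300.

\bibitem{Va} A. N. Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. \textbf{10} (1976), 175--196.

\bibitem{Xi} L. Xiao, \emph{Endpoint estimates for one-dimensional oscillatory integral operators}, Adv. Math. \textbf{316} (2017), 255--291.

\end{thebibliography}

\end{document}
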